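\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the link criterion]
{A short proof of the link criterion for Lipschitz normally embedded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mendes and Sampaio showed that a closed subanalytic germ with connected link is {\it Lipschitz normally embedded (LNE)} exactly when its sections by small spheres are LNE with a common constant. We give a short proof of this criterion from the textbook topology of subanalytic sets. The main step is to apply the topological conical structure theorem to a horn around an arc. The proof uses no decomposition into LNE pieces and no bi-Lipschitz triviality, and it is valid in every o-minimal structure on the real field.
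\end{abstract}

\maketitle

\section{Introduction}

The distance between two points $x,y$ of a set $X\subset\R^n$ can be measured in the ambient space or along $X$. The first choice gives the outer distance $\|x-y\|$, and the second gives the inner distance
$$
d_X(x,y)=\inf\{{\rm length}(\alpha);\ \alpha \mbox{ is a path from } x \mbox{ to } y \mbox{ in } X\}\in[0,\infty].
$$
Following Birbrair and Mostowski \cite{BMo}, one calls $X$ Lipschitz normally embedded (LNE) when the inner distance is at most a constant times the outer one. The survey \cite{FP} describes the theory of these sets.

Mendes and Sampaio \cite{MS} proved that the LNE property of a subanalytic germ can be read from its sections by small spheres. Their criterion has since been used to study surface germs \cite{BMed} and medial axes \cite{Kos}. The proofs and extensions that we know are the following.
\begin{itemize}
\item The proof in \cite{MS} cuts the set into Kurdyka's L-regular cells \cite{Kur}. The links of the cells are treated by induction on the dimension, with changes of norm justified by a theorem of Valette on bi-Lipschitz equivalence of germs \cite{Val}. The cells are then reassembled by means of the pancake metric \cite{KO,BMo} and comparison lemmas for orders of contact. The converse comes from the arc criterion of \cite{BMe}.
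\item Nguyen \cite{Ngu} extended the criterion to all o-minimal structures and to more general radius functions (see also \cite[Theorem 1.23]{FP}).
\item Sampaio \cite{Sam} recovered it from a stronger result: the inner distance of a connected link is uniformly equivalent to that of the set. This proof starts from the Kurdyka--Parusi\'nski decomposition of a family into uniformly LNE pieces \cite{KP}, and compares two pancake metrics along a chain of arcs.
\end{itemize}

Thus both \cite{MS} and \cite{Sam} rest on a structure theorem of Lipschitz geometry. The Local Conical Structure Theorem is a more basic tool. It retracts a punctured germ onto its link, but it says nothing about the lengths of the retracted paths.

\vspace{0.3cm}
\noindent {\bf Question 1.} Is the topological conical structure enough to prove the link criterion?
\vspace{0.3cm}

We show that it is. Below, LLNE at $0$ means that the sections of $X$ by small spheres about $0$ are LNE with a common constant.

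\begin{customthm}{\ref*{main}}[Mendes--Sampaio]
Let $X$ be a closed subanalytic subset of $\R^n$ containing $0$, such that the germ $(X\setminus\{0\},0)$ is connected. Then $X$ is LNE at $0$ if and only if it is LLNE at $0$.
\end{customthm}

The idea is to measure a path by the radius of a ball containing it. Suppose that two arcs are much closer to each other than the radius $r(t)$ needed to join them in the link at level $t$. The open balls of radius $r(t)$ about the first arc, each taken in its own link, sweep out a horn. If $X$ is LNE, the two arcs can be joined inside this horn. The conical structure {\it of the horn} then moves the joining path into a single link without letting it leave the ball, which contradicts the definition of $r(t)$. No estimate on the retraction is needed.

This use of the horn is, to our knowledge, the new step. The other ideas are known. Horn neighbourhoods go back to Kuo \cite{Kuo}. Testing the LNE property on arcs, and sliding along an arc to change level, appear in \cite{BMe,MS,CGM,Sam}. The inner distance of a definable set is known to be equivalent to its diameter distance (see \cite[Section 3]{HNNV} and the reference given there). The bound for inner diameters in families that lies behind this equivalence is classical (see \cite{YC} and \cite[Corollary 1.3]{KP}). We prove directly every metric statement that we use, and we quote only the five standard facts (T1)--(T5) below.

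Section \ref{sec:preliminaries} lists these facts, compares the inner distance with the radius described above (Proposition \ref{radius}), and gives two statements on arcs (Propositions \ref{lipschitz} and \ref{selection}). Section \ref{sec:main} contains the proof of the theorem and its extension to other norms and structures (Corollary \ref{norms}).

\section{Preliminaries}\label{sec:preliminaries}

\subsection{LNE and LLNE sets}
We write $B(x;r)$ and $\overline B(x;r)$ for the open and closed balls. For $X\subset\R^n$ and $t\geq 0$, we put $X_t=\{x\in X;\ \|x\|=t\}$. Paths are continuous, but need not be rectifiable or subanalytic, and $\inf\emptyset=\infty$. The notation $f\ll g$ means that $f(t)/g(t)\to0$ as $t\to0^+$.

\begin{definition}
A set $X\subset\R^n$ is {\bf $C$-LNE} if $d_X(x,y)\leq C\|x-y\|$ for all $x,y\in X$. It is {\bf LNE at $0$} if $X\cap U$ is $C$-LNE for some $C\geq1$ and some open neighbourhood $U$ of $0$. It is {\bf LLNE at $0$} if, for some $C\geq 1$, all the sets $X_t$ with $t>0$ small are $C$-LNE.
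\end{definition}

\subsection{Definable sets}
{\it Definable} means globally subanalytic. The definable sets form an o-minimal structure containing all bounded subanalytic sets \cite{DM}. In particular, a set or function described by a first-order formula in definable data is definable. A family $\{Y(a)\}_{a\in A}$ is definable if $A$ and $\{(a,y);\ y\in Y(a)\}$ are. The following facts are proved in \cite{Dri}, in the chapters indicated.

\begin{itemize}
\item[(T1)] {\it Monotonicity} (Chapters 3 and 7). If $f\colon(a,b)\to\R$ is definable, finitely many points cut $(a,b)$ into open intervals on each of which $f$ is $C^1$ and either constant or strictly monotone. In particular, $f$ has a limit in $[-\infty,\infty]$ at $a$.
\item[(T2)] {\it Uniform finiteness} (Chapter 3). In a definable family of finite sets, the cardinalities are bounded.
\item[(T3)] {\it Choice} (Chapter 6). For a definable family of non-empty sets $Y(a)$, there is a definable map $a\mapsto y(a)\in Y(a)$.
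\item[(T4)] {\it Triangulation} (Chapter 8). A compact definable set is definably homeomorphic to a polyhedron, that is, a finite union of closed simplices.
\item[(T5)] {\it Hardt's topological triviality} (Chapter 9). If $f\colon S\to A$ is continuous and definable, then $A$ has a finite partition into definable sets $A_i$, with definable homeomorphisms $h_i\colon A_i\times F_i\to f^{-1}(A_i)$ such that $f(h_i(a,p))=a$.
\end{itemize}

\begin{remark}[Conical structure]\label{conical}
Let $H\subset\R^n\setminus\{0\}$ be definable. Applying (T5) to the norm on $H$, we get, for small $\epsilon$, a homeomorphism from $(0,\epsilon)\times F$ onto $H\cap B(0;\epsilon)$ that sends $\{t\}\times F$ onto $H_t$. Hence $H\cap B(0;\epsilon)$ retracts continuously onto $H_t$ for every $t\in(0,\epsilon)$. If the germ $(H,0)$ is connected, then so are $F$ and these sets $H_t$.
\end{remark}

\subsection{The joining radius}

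\begin{definition}
The {\bf joining radius} of two points $x,y$ of a set $Z\subset\R^n$ is
$$
\rho_Z(x,y)=\inf\{r>0;\ \mbox{some path in } Z\cap\overline B(x;r) \mbox{ joins } x \mbox{ to } y\}\in[0,\infty].
$$
\end{definition}

\begin{proposition}\label{radius}
Let $\{Z(t)\}_t$ be a definable family of compact subsets of $\R^n$. Then $\rho_{Z(t)}(x,y)$ is a definable function of $(t,x,y)$, and there is a constant $K$, independent of $t$, such that
$$
\rho_{Z(t)}\leq d_{Z(t)}\leq K\rho_{Z(t)}.
$$
\end{proposition}

\begin{proof}
The first inequality holds because a path of length $\ell$ starting at $x$ stays in $\overline B(x;\ell)$. For the rest, put $Y(a)=Z(t)\cap\overline B(x;r)$, where $a=(t,x,r)$. Since $\diam Y(a)\leq 2r$, it is enough to prove that
\begin{itemize}
\item[(i)] the condition ``$y$ and $y'$ are joined by a path in $Y(a)$'' is definable in $(a,y,y')$;
\item[(ii)] when it holds, $d_{Y(a)}(y,y')\leq K'\diam Y(a)$, for a constant $K'$.
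\end{itemize}
By (T5) and (T4), after splitting the parameter set into finitely many pieces, we may assume that there are a single polyhedron $F$ and homeomorphisms $h_a\colon F\to Y(a)$ such that $(a,p)\mapsto h_a(p)$ is definable. The path components of $Y(a)$ are the images of those of $F$, which are finitely many polyhedra. This gives (i).

Let $m$ be the number of simplices of $F$. Two points in the same component of $F$ are joined by at most $m$ consecutive segments $[p,q]\subset F$. The coordinates of the paths
$$
u\mapsto h_a\big((1-u)p+uq\big),\qquad u\in[0,1],
$$
are continuous functions depending definably on $(a,p,q)$. For each of these functions, the points near which it is neither constant nor strictly monotone form a finite set, by (T1). By (T2), these points cut $[0,1]$ into at most $N$ intervals, with $N$ independent of $(a,p,q)$. On each interval the function is monotone, so its variation there is at most $\diam Y(a)$. The length of a path is at most the sum of the variations of its $n$ coordinates. Hence (ii) holds with $K'=mnN$.
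\end{proof}

\subsection{Arcs}

\begin{proposition}\label{lipschitz}
Let $\gamma\colon(0,\delta)\to\R^k$ be a definable map with $\|\gamma(t)\|\leq ct$ for a constant $c$, and set $\gamma(0)=0$. Then $\gamma$ is Lipschitz on $[0,\epsilon)$ for some $\epsilon>0$.
\end{proposition}

\begin{proof}
We may assume $k=1$. By (T1), $\gamma$ is $C^1$ for small $t>0$, and $\gamma'$ has a limit in $[-\infty,\infty]$ at $0$. By the mean value theorem, $\gamma(t)/t=\gamma'(s)$ for some $s\in(0,t)$. So the limit lies in $[-c,c]$, and $\gamma'$ is bounded near $0$.
\end{proof}

\begin{proposition}\label{selection}
Let $\{Z(t)\}_{0<t<1}$ be a definable family of compact subsets of $\R^n$. Then one of the following holds.
\begin{itemize}
\item[(a)] There are $C,\epsilon>0$ such that $d_{Z(t)}(x,y)\leq C\|x-y\|$ whenever $0<t<\epsilon$, $x,y\in Z(t)$ and $\|x\|=t$.
\item[(b)] There are distinct points $\gamma_1(t),\gamma_2(t)\in Z(t)$, depending definably on small $t>0$, such that $\|\gamma_1(t)\|=t$ and
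$$
\|\gamma_1(t)-\gamma_2(t)\|\ll\rho_{Z(t)}(\gamma_1(t),\gamma_2(t)).
$$
\end{itemize}
\end{proposition}

\begin{proof}
Let $M(t)\in[0,\infty]$ be the supremum of $\rho_{Z(t)}(x,y)/\|x-y\|$ over all distinct $x,y\in Z(t)$ with $\|x\|=t$, where $\sup\emptyset=0$. By Proposition \ref{radius}, $M$ is definable, and (a) holds if $M$ is bounded near $0$. Otherwise $\mu(t)=\min\{M(t),1/t\}$ is unbounded near $0$, so it tends to $\infty$ by (T1). Choosing by (T3) a pair whose ratio exceeds $\mu(t)/2$, we obtain (b).
\end{proof}

\section{Main Result}\label{sec:main}

\begin{theorem}[Mendes--Sampaio]\label{main}
Let $X$ be a closed subanalytic subset of $\R^n$ containing $0$, such that the germ $(X\setminus\{0\},0)$ is connected. Then $X$ is LNE at $0$ if and only if it is LLNE at $0$.
\end{theorem}

\begin{proof}
The set $X\cap\overline B(0;1)$ is compact and definable, and we always take $t,\epsilon<1$.

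\medskip
\noindent{\it LLNE implies LNE.} Assume that $X_s$ is $C$-LNE for all small $s>0$; this also holds for $X_0=\{0\}$. We apply Proposition \ref{selection} to $Z(t)=X\cap\overline B(0;t)$. In case (a), the set $X\cap B(0;\epsilon)$ is LNE: given two distinct points in it, let $x$ be one of largest norm and take $t=\|x\|$.

It remains to exclude case (b). By Proposition \ref{lipschitz}, $\gamma_1$ is $L$-Lipschitz near $0$ for some $L$. For small $t$, put
$$
e=\|\gamma_1(t)-\gamma_2(t)\|\quad\mbox{and}\quad s=\|\gamma_2(t)\|,
$$
so that $0\leq t-s\leq e$. The path $\gamma_1|_{[s,t]}$ lies in $Z(t)$ and has length at most $Le$. The points $\gamma_1(s)$ and $\gamma_2(t)$ are therefore at most $(L+1)e$ apart, and both lie in $X_s\subset Z(t)$. Hence
$$
\rho_{Z(t)}(\gamma_1(t),\gamma_2(t))\leq d_{Z(t)}(\gamma_1(t),\gamma_2(t))\leq Le+C(L+1)e,
$$
which contradicts (b).

\medskip
\noindent{\it LNE implies LLNE.} Assume that $X\cap U$ is $C$-LNE for a neighbourhood $U$ of $0$. We apply Proposition \ref{selection} to $Z(t)=X_t$. Case (a) says that $X$ is LLNE at $0$, so again we have to exclude case (b). In that case $\gamma_1(t),\gamma_2(t)\in X_t$ and
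\begin{equation}\label{bad}
0<\|\gamma_1(t)-\gamma_2(t)\|\ll r(t):=\rho_{X_t}(\gamma_1(t),\gamma_2(t)).
\end{equation}
For small $t$, the set $X_t$ is connected by Remark \ref{conical}, and hence path-connected by (T4). Its diameter is at most $2t$, so $r(t)\leq 2t$. By Proposition \ref{lipschitz}, both $r$ and $\gamma_1$, extended by $0$ at $t=0$, are Lipschitz on some interval $[0,\epsilon)$. Thus the definable function
$$
g(z)=r(\|z\|)-\big\|z-\gamma_1(\|z\|)\big\|
$$
is $L$-Lipschitz on $B(0;\epsilon)$, for some $L\geq1$. Consider the horn
$$
H=\{z\in X\cap B(0;\epsilon);\ g(z)>0\}.
$$
It does not contain $0$, and $H_t=X_t\cap B(\gamma_1(t);r(t))$ for $0<t<\epsilon$. By Remark \ref{conical}, we may decrease $\epsilon$ so that $H$ retracts onto each of these sections.

\begin{claim}\label{separated}
For $0<t<\epsilon$, no path in $H$ joins $\gamma_1(t)$ to $\gamma_2(t)$.
\end{claim}

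\begin{proof}[Proof of Claim \ref{separated}]
The endpoints of such a path lie in $H_t$. Retracting it onto $H_t$ gives a path from $\gamma_1(t)$ to $\gamma_2(t)$ in $X_t\cap B(\gamma_1(t);r(t))$. Its image is compact, so it lies in $\overline B(\gamma_1(t);r')$ for some $r'<r(t)$. This contradicts the definition of $r(t)$.
\end{proof}

Since $X\cap U$ is $C$-LNE, for small $t$ there is a path $\alpha$ in $X$ from $\gamma_1(t)$ to $\gamma_2(t)$ of length $\ell\leq 2C\|\gamma_1(t)-\gamma_2(t)\|$. By (\ref{bad}), we can fix $t<\epsilon/3$ so small that $L\ell<r(t)$. Then $\ell<2t$, so $\alpha$ stays in $B(0;\epsilon)$, and every point $z$ of $\alpha$ satisfies
$$
g(z)\geq g(\gamma_1(t))-L\ell=r(t)-L\ell>0.
$$
So $\alpha$ lies in $H$, contrary to Claim \ref{separated}. This excludes (b).
\end{proof}

The same proof gives the independence of the norm \cite[Corollary 3.2]{MS}, as well as the passage to other o-minimal structures, first obtained in \cite{Ngu}.

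\begin{corollary}\label{norms}
Let $X\subset\R^n$ be a closed set containing $0$, with $(X\setminus\{0\},0)$ connected, and let $\nu$ be a norm on $\R^n$. Suppose that $X$ and $\nu$ are subanalytic, or that both are definable in some o-minimal structure on the real field. Then $X$ is LNE at $0$ if and only if the sets $\{x\in X;\ \nu(x)=t\}$, for small $t>0$, are LNE with a common constant.
\end{corollary}

\begin{proof}
Facts (T1)--(T5) hold in every such structure. A subanalytic norm is globally subanalytic, since it is determined by its compact unit ball. Now repeat the arguments above with balls, spheres and lengths taken with respect to $\nu$. Only the value of $K'$ in the proof of Proposition \ref{radius} changes. Finally, measuring distances and lengths with $\nu$ instead of $\|\cdot\|$ changes LNE constants by at most a fixed factor.
\end{proof}

The next two examples show where the hypotheses enter the proof.

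\begin{example}
Connectedness was used only to get $r(t)\leq 2t$. A line through $0$ is LNE but not LLNE at $0$. Each of its links consists of two points, whose joining radius in the link is infinite.
\end{example}

\begin{example}
The spiral of \cite[Example 3.4]{MS} is the closure of the image of $\gamma(t)=te^{2\pi i/t}$, $0<t\leq1$. Its links are single points, so it is LLNE at $0$. It is not LNE at $0$, since $\|\gamma'(t)\|\geq 2\pi/t$ gives it infinite length near the origin. This set is not subanalytic, and the conclusion of Proposition \ref{lipschitz} fails for $\gamma$.
\end{example}

\end{document}
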